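\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Continuation of Lyapunov Orbits from $L_2$ to Collision in the Planar Restricted Circular Three Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every mass ratio the family of Lyapunov orbits born at the libration point between the primaries continues, through simple closed curves, over all energies up to and including that of the triangular points. For mass ratios $\mu\le 10^{-3}$, which include the Jupiter-Sun system, we prove that the family continues until it collides with a primary. In that case its orbits pass through every point between the libration point and the smaller primary which is at least $11\mu$ away from that primary. The proofs use no computer assistance.
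\end{abstract}

\section{Introduction}

The planar restricted circular three body problem (PRC3BP) has one equilibrium between the primaries. Following \cite{C} we call it $L_2$; many authors call it $L_1$. The Lyapunov center theorem gives a family of small periodic orbits around it. In numerical computations these orbits grow into large simple closed curves and finally hit a primary \cite{Sz,Br,D}. The subject of this paper is a proof of this behaviour.

Long pieces of the family have so far been obtained with computer assistance, for fixed masses. Wilczak and Zgliczy\'nski \cite{WZ} validated the orbit with the energy of the comet Oterma in the Jupiter-Sun system. Capi\'nski \cite{C} validated, for the same system, a curve of orbits which begins near $L_2$ and ends halfway between $L_2$ and Jupiter. Walawska and Wilczak \cite{WW} validated bifurcations of halo orbits from the planar families. At the other end, Capi\'nski, Kepley and Mireles James \cite{CKM} validated large collision orbits for the Earth-Moon system and for equal masses, and obtained periodic families terminating at them from the implicit function theorem.

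Without a computer, Liu and Salom\~ao \cite{LS} describe the dynamics organized by the Lyapunov orbits for sufficiently small mass ratios, up to energies slightly above the next critical value. For all masses, degree theory shows that the family belongs to a global branch; see Maciejewski and Rybicki \cite{MR} and Garc\'ia-Azpeitia and Ize \cite{GI}. Such a branch may become unbounded in size or in period, reach a collision, or end at an equilibrium. This alternative gives no explicit range of energies or amplitudes, and no information on the shape of the orbits.

Our first main result, Theorem \ref{th:1}, holds for all masses. It shows that the family covers all energies from that of $L_2$ to that of the triangular points, which is the whole range in which the Hill's region has a neck at $L_2$. It also leaves just two ways in which our continuation can stop. Our second main result, Theorem \ref{th:2}, shows that for $\mu\le10^{-3}$ it stops at a collision. This extends the existence theorem of \cite{C} from a bounded piece of the family to the whole way from $L_2$ to collision. We know of no earlier proof, for any mass ratio, that the two ends are connected. We do not prove the collision for all masses, and we do not treat the transversality of invariant manifolds, which is the other subject of \cite{C}.

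We describe the shape of a Lyapunov orbit by the signs of four functions and show that these signs cannot change along the family. The use of such nodal properties in global continuation goes back to Rabinowitz \cite{R}. Shooting from the axis with monotone quantities was used by Birkhoff \cite{B} for the retrograde orbit. The role of cusps and self-tangencies in families of orbits is described by Cieliebak, Frauenfelder and van Koert \cite{CFK}.

Section \ref{sec:prelim} contains preliminaries and section \ref{sec:results} the statements of the results. Sections \ref{sec:mom} and \ref{sec:last} give the estimates which preserve the shape of the orbits. Theorem \ref{th:1} is proved in section \ref{sec:limits} and Theorem \ref{th:2} in section \ref{sec:small}. Section \ref{sec:closing} lists what remains open, and the appendix contains elementary inequalities.

\section{Preliminaries}\label{sec:prelim}

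\subsection{The Planar Restricted Circular Three Body Problem}

We use a rotating coordinate $z=x+iy$ in which the primaries are at $P_1=0$ and $P_2=1$. Their masses are $m_1=1-\mu$ and $m_2=\mu$, with $0<\mu<1$. Let $r_j=|z-P_j|$ and
\[
f(r)=\frac{r^2}{2}+\frac1r-\frac32=\frac{(r-1)^2(r+2)}{2r},\qquad
\Omega=m_1f(r_1)+m_2f(r_2),\qquad k_j=m_j(r_j^{-3}-1).
\]
The equation of motion is
\begin{equation}\label{eq:motion}
\ddot z+2i\dot z=\nabla\Omega=-k_1z-k_2(z-1).
\end{equation}
We write $v=|\dot z|$. The energy $E=v^2/2-\Omega$ is conserved, and the Jacobi constant is $3-2E$. The three collinear equilibria have negative energy. The triangular points $L_{4,5}=e^{\pm i\pi/3}$ have energy zero. We shall often use
\begin{equation}\label{eq:q}
(k_jr_j)^2=2m_j^2\,q(r_j)f(r_j),\qquad q(r)=\frac{(1+r+r^2)^2}{r^3(r+2)}.
\end{equation}
The function $q$ is decreasing and $q(1)=3$.

By a \emph{half orbit} we mean a nonconstant collision-free solution $z:[0,\tau]\to\{y\ge0\}$, $\tau>0$, with
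\[
z(0),z(\tau)\in(0,1),\qquad \dot x(0)=\dot x(\tau)=0.
\]
By the symmetry $z(t)\mapsto\bar z(-t)$ it extends to an orbit of period $2\tau$. We identify it with the point $(x(0),\dot y(0),\tau)\in\mathbb R^3$. This point is a zero of the analytic map
\[
\Phi(x_0,v_0,\tau)=(y(\tau),\dot x(\tau)),\qquad\text{where } z(0)=x_0,\quad \dot z(0)=iv_0 .
\]

The \emph{mirror image} $1-\bar z(\tau-t)$ of a half orbit is a half orbit for the exchanged masses. Hence each statement proved for all $\mu$ has a mirror version.

Collisions with $P_j$ are regularized by the Levi-Civita change $z-P_j=\zeta^2$, $dt=4|\zeta|^2d\tilde t$. On an energy level the resulting equation is analytic at $\zeta=0$ and depends analytically on $E$, and the velocity $d\zeta/d\tilde t$ is nonzero at $\zeta=0$ \cite[Chapter 3]{Sz}.

\subsection{Small Lyapunov Orbits}\label{sec:local}

With $k=k_1+k_2>0$ evaluated at $L_2$, the linearized equations at $L_2$ are $\ddot x-2\dot y=(2k+3)x$ and $\ddot y+2\dot x=-ky$. Their solutions $(x,y)$ are linear combinations of
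\begin{equation}\label{eq:linear}
\big(-\cos\omega(t-t_0),\ \kappa\sin\omega(t-t_0)\big),\qquad (-c,1)e^{\lambda t},\qquad (c,1)e^{-\lambda t},
\end{equation}
where $\omega,\lambda>0$, $\kappa=(\omega^2+2k+3)/2\omega>0$ and $c=(\lambda^2+k)/2\lambda>0$. So along the trivial zeros $(L_2,0,\tau)$ of $\Phi$ the determinant of $\partial\Phi/\partial(x_0,v_0)$ is a nonzero multiple of $\sin\omega\tau\,\sinh\lambda\tau$. It has a simple zero at $p_0=(L_2,0,\pi/\omega)$.

By the theorem on bifurcation from a simple eigenvalue \cite{CR}, the zeros of $\Phi$ near $p_0$ form the trivial line and one smooth curve crossing it. At the points of this curve other than $p_0$ the derivative of $\Phi$ has rank two. We call the half of the curve with $v_0>0$ the \emph{local branch}. It consists of solutions
\begin{equation}\label{eq:local}
z(t)=L_2+a(-\cos\omega t+i\kappa\sin\omega t)+O(a^2),\qquad 0<a\ll1,
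\end{equation}
with the error measured in $C^2$.

\subsection{Notations}

For $y\ge 0$ let $\alpha,\beta,\gamma\in[0,\pi]$ be the angles of the triangle $P_1P_2z$ at $P_1,P_2,z$. Note that $\cos\gamma>0$ if $r_1\ge1$ or $r_2\ge1$. Let $e_j=(z-P_j)/r_j$ and
\[
A=r_1^2\dot\alpha=x\dot y-y\dot x,\qquad B=r_2^2\dot\beta=(1-x)\dot y+y\dot x .
\]
The angular momenta about the primaries in a nonrotating frame are
\[
h_1=r_1^2+A,\qquad h_2=r_2^2-B .
\]
The mirror exchanges the indices $1,2$, the angles $\alpha,\beta$, and the functions $A,-B$. Direct computation gives
\begin{gather}
\dot h_1=-k_2y,\qquad \dot h_2=k_1y,\qquad h_1-h_2=\dot y+2x-1,\label{eq:h}\\
\dot z=\frac{B}{\sin\alpha}\,e_1+\frac{A}{\sin\beta}\,e_2\qquad\text{for }y>0,\label{eq:vel}\\
\dot r_2=\dot r_1\cos\gamma+\frac{A}{r_1}\sin\gamma,\qquad
\dot r_1=\dot r_2\cos\gamma+\frac{B}{r_2}\sin\gamma,\label{eq:rdot}\\
\ddot r_2=\frac{h_2^2}{r_2^3}-\frac{m_2}{r_2^2}-m_1r_2-k_1r_1\cos\gamma .\label{eq:radial}
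\end{gather}
Since $r_1-r_2\cos\gamma=\cos\alpha$, the mirror version of \eqref{eq:radial} implies
\begin{equation}\label{eq:G}
\ddot r_1=\frac{h_1^2}{r_1^3}-\frac{m_1}{r_1^2}+G,\qquad |G|\le m_2(1+r_2^{-2}).
\end{equation}
Finally, let
\[
U=\{\alpha\ge\pi/3,\ \beta\ge\pi/3\}.
\]
This is a sector which opens upwards from its vertex $L_4$. It contains the ray $\{r_1=r_2\ge1\}$, and $r_1,r_2\ge 1$ in $U$.

\section{Outline of Results for the Family of Lyapunov Orbits}\label{sec:results}

\begin{definition}
A half orbit is \emph{weakly admissible} if for some $0\le t_1\le t_2\le\tau$
\begin{equation}\label{eq:signs}
\begin{array}{lll}
A\ge0,\quad \dot r_1\ge0 &\text{on }[0,t_1]&\text{(the first arc)},\\
A\le0,\quad B\ge0 &\text{on }[t_1,t_2]&\text{(the middle arc)},\\
B\le0,\quad \dot r_2\le0 &\text{on }[t_2,\tau]&\text{(the last arc)}.
\end{array}
\end{equation}
It is \emph{admissible} if in addition $0<t_1<t_2<\tau$, the map $z$ is injective, $y>0$ on $(0,\tau)$, and the only equalities in \eqref{eq:signs} are simple zeros of $\dot r_1,A,B,\dot r_2$ at $0,t_1,t_2,\tau$ respectively.
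\end{definition}

By \eqref{eq:vel} and \eqref{eq:signs}, the continuous argument $\varphi$ of $\dot z$ with $\varphi(0)=\pi/2$ lies on the three arcs in
\begin{equation}\label{eq:phi}
[\alpha,\alpha+\pi/2],\qquad[-\beta,\alpha],\qquad[-\beta-\pi/2,-\beta]
\end{equation}
respectively. Thus the periodic orbit of an admissible half orbit is a clockwise simple closed curve. It has $x(0)<x(\tau)$ and surrounds neither primary.

Let $\mathcal A$ be the set of admissible half orbits which have $E>0$ or avoid $U$. It is open in $\Phi^{-1}(0)$. It contains the local branch, as we see from \eqref{eq:local} and from the fact that $B=y\dot x/x$ at a zero of $A$. We define the \emph{Lyapunov family} $\mathcal L$ as the connected component of $\mathcal A$ which contains the local branch.

We say that $\mathcal L$ \emph{reaches a collision} if a sequence of its half orbits converges, after regularization, to a solution which has a collision at one or both endpoints and no other collisions.

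\begin{theorem}[First main result]\label{th:1}
Let $0<\mu<1$. The family $\mathcal L$ is path connected, and the sizes, energies and periods of its orbits are bounded. For some $\varepsilon>0$ it contains an orbit of every energy
\[
E(L_2)<E<E(L_4)+\varepsilon .
\]
Moreover, $\mathcal L$ reaches a collision or accumulates on an admissible half orbit of energy $E(L_4)=0$ which meets $U$.
\end{theorem}

\begin{theorem}[Second main result]\label{th:2}
Let $0<\mu\le10^{-3}$. Then $\mathcal L$ reaches a collision. Every point $x$ of the axis with $L_2<x\le1-11\mu$ lies on an orbit of $\mathcal L$.
\end{theorem}

\begin{remark}
For $\mu=0.0009537$ the distance from $L_2$ to Jupiter is about $0.0667$. The orbits of \cite{C} cover the distances from about $0.0660$ down to $0.0330$. Theorem \ref{th:2} covers all distances from that of $L_2$ down to $0.0105$. On the other hand, \cite{C} gives tight enclosures and local uniqueness. Our method gives neither, and we do not match the two families orbit by orbit.
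\end{remark}

\section{Bounds for the Angular Momenta}\label{sec:mom}

In this section $z$ is a weakly admissible half orbit. The basic tool is the function
\[
J=h_2-\tfrac32m_1(1-\cos\alpha).
\]
From \eqref{eq:h} and $\dot\alpha=h_1/r_1^2-1$ we obtain
\begin{equation}\label{eq:J}
\dot J=-m_1\sin\alpha\ \frac{(r_1-1)^2(2r_1+1)+3(h_1-1)}{2r_1^2}.
\end{equation}

\begin{lemma}\label{lem:J}
If $h_1\ge1$ on $[0,t]$, then $J(t)<0$.
\end{lemma}

\begin{proof}
At time zero $h_1\ge1$ gives $\dot y\ge(1-x^2)/x>1-x$. Hence $J(0)=(1-x)(1-x-\dot y)<0$. By \eqref{eq:J} the function $J$ does not increase on $[0,t]$.
\end{proof}

\begin{lemma}\label{lem:first}
Assume that $r_1(t)\ge1\ge r_2(t)$ for some $t\le t_1$. Then $B(t)>0$. If also $\alpha(t_1)\ge\pi/3$, then $E>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rdot}, on the first arc $r_2$ cannot decrease while $r_2>1$. So $r_2\le1$ on $[0,t]$, and $h_1$ does not increase there. On $[t,t_1]$ we have $h_1\ge r_1^2\ge1$. Therefore $h_1\ge1$ and $J<0$ on $[0,t_1]$. Since $r_2^2=(r_1-1)^2+2r_1(1-\cos\alpha)$, on $[t,t_1]$ we get
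\[
B>r_2^2-\tfrac32(1-\cos\alpha)\ge0 .
\]

We have $\alpha(t)\le\pi/3$. If $\alpha(t_1)\ge\pi/3$, consider a time in $[t,t_1]$ with $\alpha=\pi/3$. There $r_2^2=r_1^2-r_1+1$, so $1\le r_2\le r_1$. By \eqref{eq:vel} also $v\ge\dot r_1\ge B$. Hence
\[
v>(r_1-\tfrac12)^2\ge2(r_1-1),\qquad v^2>4(r_1-1)^2\ge2f(r_1)\ge2\Omega .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:low}
Assume that $E\le0$, that $z$ avoids $U$, and that $x(t)\ge1/2$.
\begin{enumerate}
\item[(a)] If $h_1(t)\ge1$, then $J(t)<0$.
\item[(b)] If $r_1(t)\ge1$ and $h_2(t)>0$, then
\begin{equation}\label{eq:loop}
E+m_2f\big(\sqrt{h_2(t)}\big)\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:J} it is enough to show that $h_1\ge1$ on $[0,t]$. If this fails, let $t_0=\sup\{s\le t:h_1(s)<1\}$. Then $h_1(t_0)=1$, and $r_2(t_0)\ge1$ by \eqref{eq:h}. If $x(t_0)\ge1/2$, put $s=t_0$. Otherwise choose $s\in[t_0,t]$ with $x(s)=1/2$; then $r_1(s)=r_2(s)<1$, since $z$ avoids $U$. In both cases, at time $s$,
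\[
r_1\ne1,\qquad \Omega\le f(r_1),\qquad v\ge|A|/r_1\ge|r_1-1/r_1| .
\]
This gives $2E\ge(r_1-1/r_1)^2-2f(r_1)=(1-1/r_1)^2>0$, a contradiction.

(b) Let $[t_0,t]$ be the maximal interval ending at $t$ on which $r_1\ge1$. Since $z$ avoids $U$, we have $x>1/2$ on it. So $\rho=r_2(t_0)<1$, and $E\ge-\Omega(z(t_0))=-m_2f(\rho)$. Moreover $B(t_0)\ge0$. On the first arc this is Lemma \ref{lem:first}, on the middle arc it holds by definition, and on the last arc it follows from \eqref{eq:rdot} and $\dot r_1(t_0)\ge0$. By \eqref{eq:h}, $h_2(t)\le h_2(t_0)\le\rho^2$. As $f$ decreases on $(0,1]$, we obtain \eqref{eq:loop}.
\end{proof}

For $E\ge0$ the inequality \eqref{eq:loop} is trivially true.

\begin{lemma}\label{lem:U}
If $E\le0$ and $z$ avoids the interior of $U$, then $z$ avoids $U$.
\end{lemma}

\begin{proof}
A nonconstant solution through $L_4$ has $E>0$. So by the mirror symmetry it is enough to exclude a time $t$ with $\alpha(t)=\pi/3<\beta(t)$. At such a time $r_1,r_2>1$ and $\alpha$ has a local maximum. Thus $A=0$ and $0\ge\dot A=-2r_1\dot r_1-k_2y$. This gives $\dot r_1>0$, hence $B>0$ and $t<t_2$. By analyticity $\alpha$ is strictly monotone on the first arc and on the middle arc, so $t=t_1$. At the first time when $r_1=1$ we then have $\alpha\le\pi/3$, that is $r_2\le1$. Lemma \ref{lem:first} gives $E>0$, a contradiction.
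\end{proof}

\section{Bounds along the Last Arc}\label{sec:last}

In this section $z$ is a weakly admissible half orbit whose velocity never vanishes. We follow its last arc backwards from the axis. A prime denotes the derivative with respect to $s=\tau-t\in[0,\tau-t_2]$, and we abbreviate
\[
m=m_2,\qquad r=r_2,\qquad h=h_2,\qquad u=x-1,\qquad b=-B=h-r^2=yx'-uy' .
\]
Then $r'\ge0$, $b=r^2\beta'\ge0$ and
\[
x''=-2y'-k_1x-k_2u,\qquad y''=2x'-(k_1+k_2)y,\qquad h'=-k_1y .
\]
Each of the inequalities $r\ge1$, $u\ge0$, $r_1\ge1$ stays true once it holds; for the third one use \eqref{eq:rdot}. Since $y'=r'\sin\beta+(b/r)\cos\beta$, we have $y'>0$ as long as $u<0$.

We introduce
\[
w=\frac{m}{rh},\qquad \xi=w-m,\qquad \Gamma=x'-\xi y,\qquad D=y'+\xi u .
\]
For $m=1$ the function $h\Gamma$ is, up to sign, a component of the Laplace vector of the Kepler problem at $P_2$. Note that $\xi\le k_2$, because $h\ge r^2$. We have the identities
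\begin{gather}
rr'=u\Gamma+yD,\qquad b=\xi r^2+y\Gamma-uD,\label{eq:id}\\
\Gamma'=-D-m_1y'-k_1\Big(x+\frac{wy^2}{h}\Big).\label{eq:Gamma}
\end{gather}
To verify \eqref{eq:Gamma}, use $w(yr'/r-y')=wub/r^2=(k_2-\xi)u$.

\begin{lemma}\label{lem:Gamma}
As long as $r_1\le1$ and $r\le1$, we have $\Gamma\le0$, and hence $x'\le k_2y$.
\end{lemma}

\begin{proof}
Here $u\le0$ and $x,k_1,y'\ge0$. If $\Gamma>0$, then $D\ge0$ by \eqref{eq:id}, so $\Gamma'\le0$ by \eqref{eq:Gamma}. Since $\Gamma(0)=0$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:y}
If $E\ge0$, then $y'>0$ on the whole last arc.
\end{lemma}

\begin{proof}
Suppose that $s_*$ is the first zero of $y'$. At $s_*$ we have $u\ge0$, $k_1<0$, $x'=v$ and $y''\le0$. Hence $0<2v\le k_2r$, so $r<1$ and
\[
rh=r^3+ryv\le r^3+\tfrac12m(1-r^3)\le1 .
\]
From $v^2\ge2mf(r)$ and \eqref{eq:q} we also get $mq(r)\ge4$. By monotonicity, $r<1$ and $mq(r)\ge4$ hold on all of $[0,s_*]$. On the part where $r_1\ge1$ the function $rh$ does not decrease, so $\xi\ge0$ there.

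Let $Q=m(1/r+2\sqrt r-3)$ and $\Psi=x'\Gamma-2m_1f(r_1)$. By Lemma \ref{lem:A1},
\begin{equation}\label{eq:Q}
2\sqrt Q>\tfrac32\sqrt{m_1}\,r\qquad\text{on }[0,s_*].
\end{equation}
Since $v^2=x'\Gamma+\xi b+y'D$, conservation of energy gives
\begin{equation}\label{eq:yD}
y'D+\Psi=2E+m\Big(\frac1r+h+\frac rh-3\Big)\ge Q>0 .
\end{equation}
In particular $\Psi(s_*)>0$. We show that this is impossible. Below $\sigma=-k_1$, and we use $0\le\sigma\le\frac32m_1(1-r_1^{-2})$ for $r_1\ge1$.

First we show that $\Gamma\le0$ as long as $u\le0$. For $r_1\le1$ this is Lemma \ref{lem:Gamma}. Suppose that $r_1\ge1$, $u<0$ and $\Gamma=0$. Then $y'D\ge Q$ by \eqref{eq:yD}, so $D>0$, and $h\ge wr^2$ by \eqref{eq:id}. Also $x\le1$, and $r_1^2\le1+r^2$ gives $\sigma\le\frac34m_1r$. Therefore
\[
\Gamma'\le-2\sqrt{m_1Q}+\tfrac32m_1r<0 ,
\]
which proves the claim. When $u=0$ we have $x'=b/y\ge0$, so $\Psi<0$ there.

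Now consider the first zero of $\Psi$ with $u\ge0$. It comes before $s_*$, and $\Psi'\ge0$ at it. At this zero $y'D\ge Q$ and $D>0$. Since $yx'=b+uy'\ge0$, $x'\Gamma>0$ and $\xi\ge 0$, we have $x'\ge\Gamma>0$. Differentiation gives
\[
\Psi'=-\Gamma(2y'+k_2u-\sigma)-x'\Big(D+m_1y'+\sigma-\frac{\sigma wy^2}{h}\Big)-\sigma y(D+y').
\]
Let $S=y^2/r^2$. From \eqref{eq:id} we have $wr^2\le h+uD$. With Lemma \ref{lem:A2} this gives
\[
\frac{\sigma wy^2}{h}\le\sigma S\Big(1+\frac{uD}{r^2}\Big)\le\sigma S+\frac34D .
\]
Using $x'\ge\Gamma$ we obtain $\Psi'\le-\Gamma(2y'+k_2u-\sigma S)$. But by \eqref{eq:Q} and Lemma \ref{lem:A2}
\[
2y'+k_2u\ge y'+D\ge2\sqrt Q>\tfrac32m_1r\ge\sigma S .
\]
So $\Psi'<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:r}
Assume that $E\ge0$ or that $z$ avoids $U$. Assume also that $y>0$ and $b>0$ for $0<s<\tau-t_2$. Then $r'>0$ for these $s$, and $r''(0)>0$.
\end{lemma}

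\begin{proof}
We write \eqref{eq:radial} as
\[
r''=W-k_1r_1\cos\gamma,\qquad W=\frac{h^2-mr-m_1r^4}{r^3}.
\]
Using $r_1\cos\gamma=r-\cos\beta$ we differentiate once more:
\[
r'''=-\frac yr\,\Theta+O(|r'|),\qquad
\Theta=k_1\Big(\frac{3h}{r^2}-1\Big)-\frac{3m_1b\cos\gamma}{r\,r_1^4}.
\]
If $\cos\gamma\le0$, then $r_1<1$ and $\Theta>0$. This applies at $s=0$. Hence $r''(0)=0$ would give $r'<0$ for small $s$, and so $r''(0)>0$.

Suppose that $r'(s_*)=0$ at an interior point. Then $r''(s_*)=0$ and $r'''(s_*)\ge0$, so $\cos\gamma>0$ at $s_*$. We distinguish three positions of this point.

\emph{Case 1: $r_1\ge1$.} Here $r''\ge W$, so it is enough to show that $W>0$. For $r\ge1$ this follows from $h>r^2$. For $r<1$ we have $x>1/2$, and \eqref{eq:loop} gives
\[
\frac{b^2}{r^2}=v^2\ge2m\big(f(r)-f(\sqrt h)\big)
=mb\Big(\frac{2}{r\sqrt h\,(r+\sqrt h)}-1\Big)>mb\Big(\frac1{rh}-1\Big).
\]
This is the same as $h^2>mr+m_1r^2h$, and it implies $W>0$.

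\emph{Case 2: $r_1<1\le r$.} The mirror version of Lemma \ref{lem:first} gives $A<0$. With $B<0$ and $\cos\gamma>0$, formula \eqref{eq:vel} gives $\dot r_2<0$, a contradiction.

\emph{Case 3: $r_1<1$ and $r<1$.} These inequalities then hold on $[0,s_*]$. Let $h_*=h(s_*)$. We have $h>h_*$ on $[0,s_*)$. Since $W(s_*)>0$ and $r$ does not decrease, on $[0,s_*]$
\begin{equation}\label{eq:W}
h_*^2>mr+m_1r^4,\qquad W>\frac{h^2-h_*^2}{r^3}.
\end{equation}
Formula \eqref{eq:vel} gives $r'=(b/r)\cot\gamma+r_1^2\alpha'/\sin\beta$. So $\alpha'(s_*)<0$, while $\alpha'(0)>0$. Let $s_0$ be the last zero of $\alpha'$ before $s_*$. On $[s_0,s_*]$ we have $\cot\gamma\ge0$, because $r'\ge 0$. Also $\gamma\ge\pi/3$, because $\gamma$ is the largest angle of the triangle. Consider
\[
Z=r'-(h-h_*)\frac{\cot\gamma}{r}.
\]
Then $Z(s_*)=0$ and $Z(s_0)=(h_*-r^2)\cot\gamma/r\ge0$. Since $h'\cot\gamma/r=-k_1r_1\cos\gamma$ and $(\cot\gamma)'=(\alpha'+\beta')/\sin^2\gamma\le4b/(3r^2)$, we get
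\[
Z'=W-(h-h_*)\Big(\frac{\cot\gamma}{r}\Big)'>\frac{h-h_*}{r^3}\Big(h+h_*-\frac43b\Big).
\]
It remains to bound $b$. From $\alpha'\le0$ we have $b\le yx'/x$. Lemma \ref{lem:Gamma} gives $x'\le wy$, and $y^2\le r^2r_1^2\le2xr^2$. So $b\le2wr^2$, and by \eqref{eq:W}
\[
b^2\le bh\le2mr\le2h_*^2 .
\]
Thus $h+h_*-\frac43b\ge h_*-\frac13b>0$. Hence $Z'>0$ on $[s_0,s_*]$, which contradicts $Z(s_0)\ge Z(s_*)$.
\end{proof}

\section{Limits of Admissible Orbits}\label{sec:limits}

In this section we prove Theorem \ref{th:1}. We first show that admissibility passes to limits, and then that limits exist.

\subsection{Preservation of the Shape}

\begin{proposition}\label{prop:closed}
Let admissible half orbits $z_n$ converge to a half orbit $z$. If $z$ has $E\ge0$ or avoids the interior of $U$, then $z$ is admissible.
\end{proposition}

\begin{proof}
We may assume that the times $t_{1,n},t_{2,n}$ converge, so $z$ is weakly admissible. By Lemma \ref{lem:U}, $E\ge0$ or $z$ avoids $U$. In each step we omit the mirror cases.

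\emph{Step 1: the velocity does not vanish.} Suppose that $\dot z(t_0)=0$. Then $N=\nabla\Omega(z(t_0))\neq0$, and with $\theta=t-t_0$
\begin{equation}\label{eq:cusp}
z(t)=z(t_0)+N\Big(\frac{\theta^2}{2}-\frac{i\theta^3}{3}\Big)+O(\theta^4).
\end{equation}
If $t_0=0$, then $N$ is real and $y\ge0$ forces $N<0$. For small $t>0$ we get $A>0$, $B>0$ and $\dot r_1<0$, which contradicts \eqref{eq:signs}.

Let $0<t_0<\tau$. Then $y(t_0)>0$, since otherwise $y$ would change sign by \eqref{eq:cusp}. If $t_0\notin\{t_1,t_2\}$, then two independent components of $\dot z=\theta N+O(\theta^2)$ keep their signs near $t_0$, which forces $N=0$. For the other cases note that $\dot A=-k_2y$ and $\dot B=-k_1y$ at $t_0$. If $t_0=t_1<t_2$, then \eqref{eq:signs} gives $k_2\ge0\ge k_1$, and Lemma \ref{lem:first} gives $B(t_0)>0$, which is false.

It remains to treat $t_0=t_1=t_2$. Then $k_1,k_2\ge0$, and by the mirror symmetry we may assume that $k_2>0$. Use coordinates $X+iY=(z-z(t_0))/N$. At time $t_{1,n}$ the velocity of $z_n$ is $v_ne_1$ with $0<v_n\to0$, and $\operatorname{Im}(e_1/N)\to k_2r_2\sin\gamma/|N|^2>0$. For the limit we have $\ddot X(t_0)=1$ and $\ddot Y(t_0)=0$. Hence $X_n$ has a nondegenerate minimum at a time $t_{1,n}+O(v_n)$, and $\dot Y_n>0$ at that time. The incoming and outgoing branches of $z_n$ are graphs over $X$, and close to the minimum the outgoing one is higher. At a fixed small $X>0$ it is lower, by \eqref{eq:cusp}. So the branches cross, contrary to the injectivity of $z_n$.

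Since $A(t_1)=B(t_2)=0$, it follows that $0<t_1$ and $t_2<\tau$.

\emph{Step 2: $y>0$ on $(0,\tau)$.} At an interior zero $t_0$ of $y$ we have $\dot y=0$ and $\ddot y=-2\dot x>0$. Near $t_0$ the signs of $A$ and $B$ are those of $x(t-t_0)$ and $(1-x)(t-t_0)$. For $0<x<1$ this contradicts \eqref{eq:signs}. For $x>1$ it forces $t_0=t_2$. If $E\ge0$, this is excluded by Lemma \ref{lem:y}. If $E<0$, it is excluded by Lemma \ref{lem:low}(a), because $h_1=r_1^2>1$ and $J=r_2^2>0$ at $t_0$. By \eqref{eq:vel} and Step 1 we now also have $t_1<t_2$.

\emph{Step 3: the zeros of $A$ and $B$.} Consider a zero of $B$ in $[t_1,\tau]$. By \eqref{eq:vel} and \eqref{eq:signs} we have $\dot z=-ve_2$ there, so $\dot B=-2r_2v-k_1y$. We claim that $\dot B<0$. This is clear for $r_1\le1$. For $r_1>1$ it is enough to show that $|k_1|<2v$.

If $E\ge0$ or $x\ge1/2$, then \eqref{eq:loop} with $h_2=r_2^2$ gives $v^2\ge2m_1f(r_1)$. By \eqref{eq:q}, $|k_1|\le\sqrt3\,v$. If $E<0$ and $x<1/2$, then $h_2=r_2^2>1$, and the mirror version of Lemma \ref{lem:low}(a) gives
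\[
r_1^2-v\sin\beta=h_1<\tfrac32(1-\cos\beta)\le\tfrac34r_1^2 .
\]
Hence $v>r_1^2/4$, while $|k_1|\le\frac32(1-r_1^{-2})\le\frac38r_1^2$. The claim is proved. So $t_2$ is the only zero of $B$ in $[t_1,\tau]$, and it is simple.

\emph{Step 4: the zeros of $\dot r_1$ and $\dot r_2$.} We have $\dot r_2(t_2)=-v<0$. The rest is Lemma \ref{lem:r}.

\emph{Step 5: injectivity.} Suppose that $z(s)=z(t)$ with $s<t$. As $z$ is an immersion, we can take $t-s$ minimal. The two velocities have equal length. They are parallel, since a transversal crossing would persist for $z_n$. They are not equal, since $z$ would then have period $t-s\le\tau$, contrary to Step 2 and $\dot y(\tau)<0<\dot y(0)$. So they are opposite. The times $s,t$ belong to different arcs, because $\alpha$ or $\beta$ is strictly monotone on each arc. By \eqref{eq:phi} we have $0\le\varphi(s)-\varphi(t)<2\pi$. Thus the tangent turns by $-\pi$ along the simple loop $z([s,t])$.

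At the common point the forces $\nabla\Omega$ on the two strands agree, and the Coriolis force pushes each strand to its right. Hence each strand lies locally to the left of the other. We can therefore round off the tip of the loop by a small half turn to the left. The result is a regular simple closed curve with total turning $-\pi+\pi=0$. This contradicts the theorem of turning tangents, by which the total turning is $\pm2\pi$.
\end{proof}

\subsection{Bounds for Size, Energy and Period}

\begin{lemma}\label{lem:bounds}
The quantities $\max|z|$, $|E|$ and $\tau$ are bounded on $\mathcal A$.
\end{lemma}

\begin{proof}
We argue by contradiction along sequences. The letter $C$ denotes constants independent of the member of the sequence.

\emph{Size.} Suppose that $R=\max r_1\to\infty$. At a maximum \eqref{eq:G} gives $h_1=O(R^{3/2})$, so $\dot z=-iz+O(R^{1/2})$. After a time shift, a subsequence of $z/R$ converges on bounded intervals to a solution $e^{-it}z_0$, $|z_0|=1$, of $\ddot z+2i\dot z=z$. So $z$ enters $\{y<0\}$ before it can return to $(0,1)$, which is impossible.

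\emph{Upper bound for $E$.} Suppose that $E\to\infty$. Since $x(0)<x(\tau)$, by the mirror symmetry we may assume that $x(0)\le1/2$. As long as $r_2\ge1/4$, we have for large $E$
\begin{equation}\label{eq:LJ}
\frac{d^2}{dt^2}\frac{r_1^2}{2}=v^2+2A+z\cdot\nabla\Omega\ge\frac{v^2}{2}-Cv-C\ge\frac E2 .
\end{equation}
During this time $\dot r_1>0$ and $r_1\ge t\sqrt{E/2}$. So it lasts $o(1)$, and the half orbit cannot end within it. Moreover $h_1\ge-Ctr_1$ by \eqref{eq:h}, which gives $\dot\alpha\ge-2$. Until $x$ reaches zero we have $\frac{d}{dt}(\dot x-2y)=\Omega_x\le C$, so $x\le\frac12+o(1)$. Afterwards $\alpha\ge\frac\pi2-o(1)$. Thus $r_2$ never reaches $1/4$, a contradiction.

\emph{Lower bound for $E$.} If $E$ is very negative, then $z$ lies in a small disc about a primary, say $P_2$. In such a disc $\Omega_x=k_2(1-x)-k_1x>0$ for $x<1$, because $k_1x\le C(1-x)$ and $k_2$ is large. Hence $\dot x>2y$ until $x=1$, and the half orbit cannot end earlier. At $x=1$ we have $h_2=y^2-y\dot x<0$. While $x\ge1$, the function $h_2$ does not increase, so $B>0$ and $\beta$ increases. Thus $x\ge1$ from then on, a contradiction.

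\emph{Period.} Since $E$ is bounded, the identity in \eqref{eq:LJ} and its mirror version show that $d^2(r_j^2)/dt^2\ge1$ in fixed small discs about the primaries. So visits to these discs last a bounded time.

Suppose that $\tau_n\to\infty$. On each arc one of the pairs $(r_1,\alpha)$, $(\alpha,\beta)$, $(r_2,\beta)$ consists of bounded monotone functions. Hence one of the arcs contains intervals, of length tending to infinity, on which its pair varies by $o(1)$. Choose times $s_n$ within a bounded distance of their midpoints, with $z_n(s_n)$ outside the discs. A subsequence of $z_n(s_n+\cdot)$ converges to a solution on which the pair is constant. This is an equilibrium $L$, because a solution contained in the axis is also constant.

If $L$ is collinear with $x>1$, then for large $n$ we have $E<0$, $h_1(s_n)>1$ and $J(s_n)>0$, contrary to Lemma \ref{lem:low}(a). The case $x<0$ is the mirror one. So $L=L_2$ or $L=L_4$. Divide $z_n(s_n+\cdot)-L$ by its phase space norm at time zero. A subsequence converges to a nonzero solution of the linearized equation, which satisfies the linearized inequalities of one arc on all of $\mathbb R$.

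At $L_4$ the characteristic equation $\lambda^4+\lambda^2+\frac{27}{4}m_1m_2=0$ has no real roots. So each component of the velocity changes sign or vanishes identically, and no such solution exists. At $L_2$ the middle arc requires $\dot y\equiv0$, which is impossible by \eqref{eq:linear}. The first arc requires $y,\dot y,\dot x\ge0$. By \eqref{eq:linear} the first two conditions leave only the positive multiples of $(-c,1)e^{\lambda t}$, and these have $\dot x<0$. The last arc is the mirror case.
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence $z_n$ in $\mathcal A$ has a subsequence which converges to a half orbit, or to $p_0$, or, after regularization, to a solution with collisions at one or both endpoints and nowhere else. In the last case $x_n(0)\to0$ or $x_n(\tau_n)\to1$, and $z_n$ has positive energy for large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounds} we may assume that the energies and the times $\tau_n$ converge. Suppose first that the $z_n$ stay away from the primaries. Then a subsequence converges to a solution on $[0,\tau]$. If $\tau=0$, this solution is $L_2$, because both $\dot y_n$ and $\ddot x_n$ have zeros in $[0,\tau_n]$. So the limit is a half orbit or $L_2$. In the latter case we normalize as above and obtain a nonzero linear solution with $y\ge0$ on $[0,\tau]$ and $y=\dot x=0$ at both ends. If $\tau=0$, the same two zeros would make all its initial data vanish. Hence $\tau>0$, and \eqref{eq:linear} gives $\tau=\pi/\omega$. So the limit is $p_0$.

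Otherwise we pass to a limit using Levi-Civita coordinates in the two discs. The limit is not a single point, because $r_j^2$ is strictly convex in the disc about $P_j$ and has critical points at both ends. The condition $y\ge0$ confines $\zeta$ to a closed quadrant. A curve which passes through the origin with nonzero velocity leaves such a quadrant. So collisions occur only at the endpoints. As $x_n(0)<x_n(\tau_n)$, we have $x_n(0)\to0$ or $x_n(\tau_n)\to1$.

By the mirror symmetry let $x_n(0)\to0$. The limit has $\zeta(0)=0$ and a purely imaginary initial velocity in $\zeta$. So $\alpha(0^+)=\pi$, $h_1(0^+)=0$, and $r_1$ grows like $t^{2/3}$. From \eqref{eq:h} we get in turn
\[
h_1=O(tr_1^2),\qquad \dot\alpha=-1+O(t),\qquad \dot y(0^+)=0,\qquad h_2(0^+)=1 .
\]
The mirror image $J^*=h_1-\frac32m_2(1-\cos\beta)$ of $J$ has $J^*(0^+)=0$. By \eqref{eq:h} and the mirror version of \eqref{eq:J},
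\begin{equation}\label{eq:eject}
h_2(t)>1,\qquad J^*(t)>0\qquad\text{for small }t>0 .
\end{equation}
For a fixed small $t$ and large $n$ the same holds for $z_n$. By the mirror version of Lemma \ref{lem:low}(a), these $z_n$ have positive energy.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

The zero set of a real analytic map is locally path connected \cite{L}. Since $\mathcal A$ is open in $\Phi^{-1}(0)$, its component $\mathcal L$ is path connected and open in $\Phi^{-1}(0)$. The bounds are given by Lemma \ref{lem:bounds}.

We claim that $\mathcal L\cup\{p_0\}$ is not compact. Suppose that it is. Fix a point $p$ of the local branch and remove from $\mathcal L$ the open part of the branch between $p_0$ and $p$. The remaining set is compact. Take a thin neighborhood of it, cut off by a small disc transversal to the branch at $p$. Since $\mathcal L$ is open in $\Phi^{-1}(0)$, we obtain in this way a compact domain $M\subset\mathbb R^3$ with smooth boundary, such that $p$ is the only zero of $\Phi$ on $\partial M$. This zero of $\Phi|_{\partial M}$ is nondegenerate. For a small regular value $\eta$, the set $\Phi^{-1}(\eta)\cap M$ is then a compact one dimensional manifold with exactly one boundary point. This is impossible.

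So there is a sequence $z_n\in\mathcal L$ with no accumulation point in $\mathcal L\cup\{p_0\}$. We apply Lemma \ref{lem:compact}. If a subsequence converges to a collision solution, then $\mathcal L$ reaches a collision and contains orbits of positive energy.

Otherwise a subsequence converges to a half orbit $z$. Since $\mathcal L$ is closed in $\mathcal A$, we have $z\notin\mathcal A$. By Proposition \ref{prop:closed} and Lemma \ref{lem:U}, $z$ has $E\le0$ and meets the interior of $U$. For large $n$ the $z_n$ then meet $U$ too, so their energies are positive. Hence $z$ has energy zero, and it is admissible by Proposition \ref{prop:closed}.

In both cases the energy takes positive values on the connected set $\mathcal L$. It tends to $E(L_2)$ along the local branch, so it takes all values in between. \qed

\section{Continuation to Collision for Small Mass Ratios}\label{sec:small}

In this section $\mu\le10^{-3}$, and we write $r=r_1$ and $h=h_1$. We first exclude the second alternative of Theorem \ref{th:1}, and then locate the collision orbit.

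\subsection{Orbits with the Energy of the Triangular Points}

\begin{lemma}\label{lem:zero}
No admissible half orbit with $E=0$ meets $U$.
\end{lemma}

\begin{proof}
Suppose that $z(t_U)\in U$. We may assume that $t_U\le t_2$. Indeed, let $t_U>t_2$, and let $t'\ge t_U$ be the time with $r_2=1$. Either $\alpha(t')<\pi/3$, or $r(t')\le1$ and then $A(t')<0$ by the mirror version of Lemma \ref{lem:first}. In both cases $A<0$ somewhere in $[t_U,t']$. At a zero of $A$ in $[t_2,t']$ we have $\dot A=2rv-k_2y>0$. So $A<0$ on $[t_2,t_U]$, and $z(t_2)\in U$.

Let $t_c\le t_U$ be the first time with $r=1$. Then $\alpha_c=\alpha(t_c)\ge\pi/3$. For $t_c\ge t_1$ this holds because $\alpha$ decreases on the middle arc. For $t_c<t_1$ it follows from Lemma \ref{lem:first}, since $\alpha(t_1)\ge\pi/3$ and $E=0$. Let $t_0<t_1$ be the time with $\alpha=\pi/6$. On $[t_0,t_c]$ we have $r\le1$ and $\alpha\ge\pi/6$, hence $\frac12\le r_2\le2$. The speed at $t_c$ is $v_c=\sqrt{2\mu f(r_2(t_c))}$, so
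\begin{equation}\label{eq:vc}
v_c\le0.045,\qquad\text{and}\qquad v_c\le0.021\quad\text{if }\alpha_c\le\pi/2 .
\end{equation}

We now bound $t_c-t_0$. We have $h(t_c)\ge1-v_c$ and $\dot h\le\mu$. So on $I=[\max(t_0,t_c-5),t_c]$
\[
h\ge H:=0.995-v_c\ge0.95 .
\]
Let $\psi=\varphi-\alpha\in(-\pi,\pi/2]$, so that $\dot r=v\cos\psi$ and $r\dot\alpha=v\sin\psi$. By \eqref{eq:motion} and \eqref{eq:q},
\[
\dot\psi=-2+\Big(\frac{k_1r}{v}-\frac vr\Big)\sin\psi+\epsilon,\qquad
|\epsilon|\le\frac{|k_2|r_2}{v}\le\sqrt{\mu\,q(1/2)}<0.1 .
\]
For $\psi\ge0$, Lemma \ref{lem:A3}(a) gives $\dot\psi\le-1.9+\sqrt3\sin\psi$. For $\psi\le0$ we have $\dot\psi\le-1.9-\dot\alpha\le-1.85$. Since $\dot r(t_c)\ge0$, the angle $\psi$ decreases on $I$ within $[-\pi/2,\pi/2]$. Therefore
\[
|I|\le\int_0^{\pi/2}\frac{d\psi}{1.9-\sqrt3\sin\psi}+\frac{\pi}{3.7}
=\frac{\arccos(-\sqrt3/1.9)}{\sqrt{0.61}}+\frac{\pi}{3.7}<4.4 .
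\]
In particular $I=[t_0,t_c]$.

On $I$ we have $|k_2|r_2\le3.5\mu$. The mirror version of \eqref{eq:radial} then gives $\ddot r\ge h^2/r^3-1/r^2-0.0035$. By Lemma \ref{lem:A3}(b),
\[
\dot\alpha=\frac h{r^2}-1\le2H(\ddot r+0.0035)+H^{-3}-1 .
\]
We integrate over $I$, using $\dot r(t_0)\ge0$, $\dot r(t_c)\le v_c$ and $H^{-3}-1\le3.33(1-H)$. The result is
\[
\alpha_c-\frac\pi6\le17v_c+0.11 .
\]
By \eqref{eq:vc} the right side is less than $\pi/3$, so $\alpha_c<\pi/2$. By \eqref{eq:vc} again it is less than $\pi/6$. So $\alpha_c<\pi/3$, a contradiction.
\end{proof}

\subsection{Position of the Collision Orbit}

\begin{lemma}\label{lem:close}
Let $z$ be a limit of half orbits $z_n\in\mathcal A$ with $x_n(0)\to0$, as in Lemma \ref{lem:compact}. Then $x(\tau)>1-11\mu$.
\end{lemma}

\begin{proof}
We may assume that $z(\tau)\ne P_2$. By the proof of Lemma \ref{lem:compact} we have $E\ge0$, $\alpha(0^+)=\pi$ and $h=O(tr^2)$. The inequalities \eqref{eq:signs} hold away from collisions, with $t_1=0$. Let $\delta=10\mu$, and let $T>0$ be the first time at which one of the following happens:
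\[
\text{(i) } h=r^2/5,\qquad\text{(ii) } r\le1/4\text{ and }\dot r\le0,\qquad\text{(iii) } t=\tau,\qquad\text{(iv) } r_2=\delta .
\]
We shall exclude (i)--(iii) and derive the claim from (iv).

On $(0,T]$ we have $\dot\alpha\le-4/5$, so $T<4$. Since $r_2\ge\max(\delta,\sin\alpha)$,
\[
\int_{\{r_2\le1\}}\frac{\mu\,dt}{r_2^2}\le\frac{5\mu}{4}\int_0^{\pi/2}\frac{d\alpha}{\max(\delta,\sin\alpha)^2}\le\frac{5\mu}{2\delta}=\frac14 .
\]
The function $h$ decreases only where $r_2\le1$, at a rate of at most $\mu/r_2^2$. Thus, with $G$ from \eqref{eq:G},
\begin{equation}\label{eq:impulse}
h\ge-\tfrac14,\qquad h\ge-\tfrac54\mu\max(\cot\alpha,0),\qquad\int_0^T|G|\,dt\le0.26 .
\end{equation}
Also $\dot h\le\mu\min(y,3r^2)$. For $r\le1/4$ we have $\dot r^2+(r\dot\alpha)^2\ge2m_1f(1/4)>5$. So at the beginning $\dot r>2.2$ and $0\le h\le3\mu tr^2$, until $r$ reaches $1/4$ at a time smaller than $1/8$. From then on $r\ge1/4$ up to time $T$.

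\emph{Case (i).} Let $R=\max_{[0,T]}r$. Then $h(T)\le\mu R\int\sin\alpha\,dt\le\frac52\mu R$. If $R\le9/2$, this is less than $1/80\le r^2/5$. If $R>9/2$, we use $\ddot r\ge-0.26$ for $r\ge2$. It gives $r(T)\ge R-2.1>R/2$, and again $h(T)<r^2/5$. So (i) does not occur.

\emph{Case (ii).} Here $r(T)=1/4$. By \eqref{eq:impulse} the number $\nu=-r\dot\alpha=\frac14-4h$ is at most $5/4$, and at most $\frac14+5\mu\max(\cot\alpha,0)$. Hence $\dot r(T)\le-1.8$, and in particular $T<\tau$ and $\alpha(T)>0$. At time $T$
\[
B=\dot r\sin\alpha+\nu\big(\tfrac14-\cos\alpha\big),\qquad-\dot x=-\dot r\cos\alpha-\nu\sin\alpha .
\]
If $\alpha(T)\le1.4$, then $r_2<1$, $B<0$ and $-\dot x>0.05>k_2y$. This contradicts Lemma \ref{lem:Gamma} applied to $z_n$.

Let $\alpha(T)>1.4$. Then $h\ge-0.0003$ on $[0,T]$, and $\ddot r\ge-16.1$ where $r\ge1/4$. Since $\dot r$ drops from above $2.2$ to at most $-1.8$, we have $T>0.248$. So $\sin\alpha(T)>0.19$, and with $\nu\le0.252$ we get $B(T)<0$. Thus for large $n$ the time $T$ belongs to the last arc of $z_n$. On $[T,\tau_n]$ we then have $r<1$, so $h_2$ increases there.

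We claim that $h_2>1$ on $(0,T]$ for $z$. Otherwise, by \eqref{eq:h} and \eqref{eq:eject}, $h_2$ has a local minimum at a time $t<T$ with $r=1$, $\dot r\le0$ and
\[
1\ge h_2=(1+h)(1-\cos\alpha)+|\dot r|\sin\alpha .
\]
By \eqref{eq:impulse} this forces $\alpha(t)\le\pi/2$ and $|\dot r(t)|<0.2$. Then $T-t\le\frac54(\frac\pi2-1.4)<0.22$, and $\ddot r\ge-16.1$ gives $r(T)>1/2$, which is false. So for a fixed small $t$ and large $n$, the orbit $z_n$ has $h_2\ge1$ on $[t,\tau_n]$. The mirror version of Lemma \ref{lem:J} now contradicts \eqref{eq:eject}.

\emph{Case (iii).} Here $\frac14<r(\tau)<1$ and $\dot r(\tau)=0$. For $\frac14\le r\le1.05$ we have $|h|\le1/4$, so $\ddot r\le-0.85+G$. Going back from $\tau$, as long as $r\ge1/4$,
\[
r(\tau-s)\le1+0.26s-0.425s^2<1.05 .
\]
The middle expression is below $1/4$ for $s=1.7$. Hence $\tau<1.7+\frac18$. On the other hand \eqref{eq:impulse} gives $\dot\alpha\ge-1.02$ while $\alpha\ge\pi/4$, so $\tau>2.3$. This is a contradiction.

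\emph{Case (iv).} If $T\ge t_2$, then $r_2(\tau)\le\delta$. Let $T<t_2$. On $[T,t_2]$ we have $\alpha\le\alpha(T)\le\arcsin\delta$ and $\beta\ge\beta(T)$. A point with these properties and $r\le1$ lies, on its ray from $P_1$, between the segment $[P_2,z(T)]$ and the unit circle. So it has $r_2\le\arcsin\delta$. Let $t'$ be the last time in $[T,t_2]$ with $r\le1$, or $t'=T$ if there is none. By \eqref{eq:h} and \eqref{eq:signs},
\[
r_2(\tau)^2\le r_2(t_2)^2=h_2(t_2)\le h_2(t')\le r_2(t')^2\le(\arcsin\delta)^2<(11\mu)^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}

By Theorem \ref{th:1} and Lemma \ref{lem:zero} the family $\mathcal L$ reaches a collision. By Lemma \ref{lem:compact}, along a corresponding sequence $x_n(\tau_n)\to1$ or $x_n(0)\to0$. In the second case Lemma \ref{lem:close} applies. So in both cases $\mathcal L$ contains a half orbit with $x(\tau)>1-11\mu$. Along the local branch $x(\tau)$ tends to $L_2$. Since $\mathcal L$ is connected, $x(\tau)$ takes every value in $(L_2,1-11\mu]$. \qed

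\section{Closing Remarks and Future Work}\label{sec:closing}

One would like to know that the family reaches a collision for every mass ratio. We have not proved this. By Theorem \ref{th:1} it holds for each $\mu$ for which no admissible half orbit of energy zero meets $U$. This is a question about a shooting problem on a single energy level, so it may be suitable for validated numerics, for instance in the Earth-Moon system. The constant $10^{-3}$ in Lemma \ref{lem:zero} is not optimized, and we do not know whether the lemma holds for comparable masses.

Theorem \ref{th:2} does not say which primary is hit; numerical computations point to the larger one. We have also not shown that $\mathcal L$ is a single smooth curve or that its orbits are hyperbolic. Hyperbolicity would be the first step in extending the transversality theorem of \cite{C} along the family.

\section{Appendix}

\begin{lemma}\label{lem:A1}
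Let $0<r<1$, $0<m<1$ and $mq(r)\ge4$. Then $4m(1/r+2\sqrt r-3)>\frac94(1-m)r^2$.
\end{lemma}

\begin{proof}
We have $1-m\le m(q-4)/4$ and
\[
\frac1r+2\sqrt r-3=\frac{(1-r)^2}{r}\cdot\frac{1+2\sqrt r}{(1+\sqrt r)^2}\ge\frac{3(1-r)^2}{4r}.
\]
So it is enough to show that $16(1-r)^2>3(q-4)r^3$. This follows from the identity
\[
(r+2)\big(16(1-r)^2-3(q-4)r^3\big)=(3r^2+5r-5)^2+4(1-r)^2(1+r).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:A2}
Let $u=x-1\ge0$, $r=r_2$, $S=y^2/r^2$ and $\sigma=-k_1$. Then $\sigma Su/r^2\le\frac34$ and $\sigma S\le\frac32m_1r$.
\end{lemma}

\begin{proof}
Put $c=u/r$, so that $S=1-c^2$ and $r_1^2=1+2u+r^2=(c+r)^2+S$. We have
\[
\sigma\le\tfrac32m_1(1-r_1^{-2})=\tfrac32m_1\,\frac{r(2c+r)}{r_1^2}.
\]
The first claim follows from $Sc(2c+r)\le\frac12+u\le\frac12r_1^2$. The second follows from
\[
S(2c+r)\le Sc+\tfrac14S^2+(c+r)^2\le S+(c+r)^2=r_1^2 .\qedhere
\]
\end{proof}

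\begin{lemma}\label{lem:A3}
Let $0<r=r_1<1$.
\begin{enumerate}
\item[(a)] If $v\ge\sqrt{2m_1f(r)}$, then $k_1r/v-v/r\le\sqrt3$.
\item[(b)] If $h\ge H\ge1/2$, then $h/r^2\le2H(h^2/r^3-1/r^2)+H^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side decreases in $v$. At $v^2=2m_1f(r)$ it equals $\sqrt{m_1}\,(2r^2+2r-1)/\sqrt{r^3(r+2)}$. If this is positive, then $r>1/3$ and
\[
3r^3(r+2)-(2r^2+2r-1)^2=(1-r)(r^3+3r^2+3r-1)>0 .
\]
(b) The right side minus the left side increases in $h$. For $h=H$ the claim reads $3H/r^2\le2H^3/r^3+H^{-3}$, which is the inequality between the geometric and arithmetic means.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} G. D. Birkhoff, \emph{The restricted problem of three bodies}, Rend. Circ. Mat. Palermo 39 (1915).
\bibitem{Br} R. A. Broucke, \emph{Periodic orbits in the restricted three-body problem with Earth-Moon masses}, JPL Technical Report 32-1168, 1968.
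\bibitem{C} M. J. Capi\'nski, \emph{Computer assisted existence proofs of Lyapunov orbits at $L_2$ and transversal intersections of invariant manifolds in the Jupiter-Sun PCR3BP}, SIAM J. Appl. Dyn. Syst. 11 (2012); arXiv:1109.1439.
\bibitem{CKM} M. J. Capi\'nski, S. Kepley, J. D. Mireles James, \emph{Computer assisted proofs for transverse collision and near collision orbits in the restricted three body problem}, arXiv:2205.03922.
\bibitem{CFK} K. Cieliebak, U. Frauenfelder, O. van Koert, \emph{Periodic orbits in the restricted three-body problem and Arnold's $J^+$-invariant}, Regul. Chaotic Dyn. 22 (2017).
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971).
\bibitem{D} E. J. Doedel, V. A. Romanov, R. C. Paffenroth, H. B. Keller, D. J. Dichmann, J. Gal\'an-Vioque, A. Vanderbauwhede, \emph{Elemental periodic orbits associated with the libration points in the circular restricted 3-body problem}, Internat. J. Bifur. Chaos 17 (2007).
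\bibitem{GI} C. Garc\'ia-Azpeitia, J. Ize, \emph{Global bifurcation of planar and spatial periodic solutions in the restricted $n$-body problem}, arXiv:1303.6327.
\bibitem{LS} L. Liu, P. A. S. Salom\~ao, \emph{The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem}, arXiv:2611.09034.
\bibitem{L} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa 18 (1964).
\bibitem{MR} A. J. Maciejewski, S. M. Rybicki, \emph{Global bifurcations of periodic solutions of the restricted three body problem}, Celestial Mech. Dynam. Astronom. 88 (2004).
\bibitem{R} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971).
\bibitem{Sz} V. Szebehely, \emph{Theory of Orbits}, Academic Press, 1967.
\bibitem{WW} I. Walawska, D. Wilczak, \emph{Validated numerics for period-tupling and touch-and-go bifurcations of symmetric periodic orbits in reversible systems}, arXiv:1903.01195.
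\bibitem{WZ} D. Wilczak, P. Zgliczy\'nski, \emph{Heteroclinic connections between periodic orbits in planar restricted circular three body problem -- a computer assisted proof}, Comm. Math. Phys. 234 (2003).
\end{thebibliography}

\end{document}
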